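\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\Rp}{\mathbb R_+}
\newcommand{\tv}{\tilde v}
\newcommand{\tu}{\tilde u}
\newcommand{\tp}{\tilde p}
\newcommand{\tr}{\tilde\rho}
\newcommand{\tU}{\widetilde U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\be}{\mathbf e}
\newcommand{\bw}{\mathbf w}
\newcommand{\bW}{\mathbf W}
\newcommand{\Err}{\mathsf{Err}}

\title[Location of viscous shocks for the outflow problem]{Asymptotic location of viscous shocks of arbitrary strength for the outflow problem of barotropic Navier--Stokes equations}
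\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the long-time position of an outgoing viscous shock in the outflow problem for the barotropic Navier--Stokes equations on the half-line. The shock strength is arbitrary, the far field may be supersonic, and the $H^1$ initial perturbation may be arbitrarily large. The solution converges in $H^1$ to the shock with a shift $X(t)$, and we show that $X(t)$ equals an explicit series in the initial data up to an error $o(t^{1/3})$. The series sums the successive reflections between the shock and the boundary. The exponent $1/3$ is optimal. Under a mild condition on the tail of the data, which holds for integrable perturbations and for those of size $o(x^{-1/2})$, the error converges to a constant. Consequently, solutions with integrable perturbations converge to a fixed traveling wave, while non-integrable perturbations produce any prescribed slow drift.
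\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A viscous barotropic gas on $\Rp=(0,\infty)$, with density $\rho$ and velocity $u$, is governed by
\begin{equation}\label{NS}
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+p)_x=u_{xx},\qquad p=\rho^\g,\quad \g>1.
\end{equation}
At the boundary we prescribe only the velocity:
\begin{equation}\label{BC}
u(t,0)=u_-\le0 .
\end{equation}
The case $u_-<0$ is the outflow problem. The impermeable wall $u_-=0$ is covered by the same proof. Given a far-field state $(\rho_+,u_+)$ with $\rho_+>0$, we consider all initial data such that
\begin{equation}\label{IC}
(\rho_0-\rho_+,u_0-u_+)\in H^1(\Rp),\qquad \inf\rho_0>0,\qquad u_0(0)=u_- .
\end{equation}

The expected asymptotic states were classified by Matsumura \cite{Mat}. For the outflow problem, the stability of boundary layers and rarefaction waves goes back to Kawashima--Nishibata--Zhu \cite{KNZ} and Kawashima--Zhu \cite{KZ}. The viscous shock was first treated by Kang--Oh--Wang \cite{KOW}, using the method of $a$-contraction with shifts \cite{KV,KVW}. They assume that the far field is subsonic or transonic, that the shock is weak and initially far from the boundary, and that the perturbation is small. They obtain uniform convergence to the shock up to a shift $X(t)$ with $\dot X(t)\to0$. Related results hold for heat-conducting gases \cite{HLO}, Korteweg fluids \cite{HKO} and three-dimensional flows \cite{KKL}.

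Besides the case of large shocks, \cite{KOW} leaves open where the shock actually is. It is suggested in \cite[Remark 1.3]{KOW} that a time-dependent shift is unavoidable when the perturbation has infinite mass. At an impermeable wall, conservation of mass fixes the limiting shift for localized data; see Matsumura--Mei \cite{MM} and Chang \cite{Ch}. This argument fails at an outflow boundary, where the mass flux is unknown.

Two recent works on the whole line are close to this paper. Mei--Yuan \cite{MY} proved a contraction property for shocks of any strength under large perturbations, when the viscosity is $\rho^\alpha$ with $0<\alpha\le\g$. They minimize a weighted relative entropy over monotone comparison profiles. Wu--Yuan \cite{WY} found an asymptotic formula of Cole--Hopf type for the shift, for constant viscosity and perturbations of small relative energy. On the whole line, a wave emitted by the shock never comes back. On the half-line it is reflected by the boundary and overtakes the shock, and this happens infinitely often. Our aim is to find the resulting law for the shock position, with no smallness assumption.

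Write $v=1/\rho$, and let $u_+<u_-$. The Rankine--Hugoniot conditions for a 2-shock read
\begin{equation}\label{RH}
u_--u_+=s(v_+-v_-),\qquad p_--p_+=s(u_--u_+),\qquad \s=u_\pm+sv_\pm .
\end{equation}
They determine uniquely the density $\rho_->\rho_+$, the mass flux $s>0$ and the speed $\s$. Let $(\tr,\tu)(x-\s t)$ be the viscous shock joining $(\rho_-,u_-)$ to $(\rho_+,u_+)$. We assume only that it is outgoing, that is, $\s>0$. With $c_\pm=\sqrt{p'(\rho_\pm)}$, $\la_1^\pm=u_\pm-c_\pm$ and $\la_2^\pm=u_\pm+c_\pm$, the Lax condition gives
\begin{equation}\label{lax}
\la_1^+<\la_2^+<\s,\qquad \la_1^-<0<\s<\la_2^- .
\end{equation}
The assumption $\s>0$ is automatic when $\la_2^+\ge0$, which is the case of \cite{KOW}. It also allows supersonic far fields.

\subsection{Main result}
Let $U=(\rho,\rho u)$ and $\be_i^\pm=(1,\la_i^\pm)$. Decompose the primitive of the initial perturbation as
\[
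\int_0^x(U_0-U_+)\,dy=m_1(x)\,\be_1^++m_2(x)\,\be_2^+ .
\]
Define the constants
\[
\alpha_i=\s-\la_i^+,\qquad k_i=\frac{\alpha_i}{\s-\la_1^-},\qquad
\vartheta=-\frac{\la_2^-}{\la_1^-},\qquad
\kappa=\frac{1-\s/\la_2^-}{1-\s/\la_1^-},\qquad R=\kappa\vartheta^2 .
\]
Then $0<\vartheta\le1$ and $0<R\le\kappa<1$. Put
\begin{equation}\label{law}
\begin{aligned}
\cS(t)&=\sum_{i=1}^2\big[(1-k_i)\,m_i(\alpha_it)+(R+\vartheta k_i)\,m_i(\alpha_i\kappa t)\big],\\
\cX(t)&=\frac1{\rho_--\rho_+}\sum_{n=0}^\infty(-R)^n\,\cS(\kappa^nt).
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:main}
Let $\g>1$, $u_+<u_-\le0$ and $\s>0$. For all data satisfying \eqref{IC}, the problem \eqref{NS}--\eqref{BC} has a unique global solution. There is a shift $X\in C^1([0,\infty))$ such that
\begin{equation}\label{conv}
\big\|(\rho,u)(t,\cdot)-(\tr,\tu)(\cdot-\s t-X(t))\big\|_{H^1(\Rp)}+|\dot X(t)|\to0\qquad\text{as }t\to\infty,
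\end{equation}
with $\dot X\in L^2(0,\infty)$ and $u_{xx}-\tu''(\cdot-\s t-X(t))\in L^2(0,\infty;L^2(\Rp))$. This shift satisfies
\begin{equation}\label{third}
X(t)=\cX(t)+o(t^{1/3}).
\end{equation}
Moreover, if $0\le\beta\le\frac13$ and
\begin{equation}\tag{H$_\beta$}
\sup_{0\le\ell\le x^{(1+\beta)/2}}\Big|\int_x^{x+\ell}(U_0-U_+)\,dy\Big|=o(x^\beta)\qquad\text{as }x\to\infty,
\end{equation}
then there is a constant $X_\infty$ such that
\begin{equation}\label{beta}
X(t)=\cX(t)+X_\infty+o(t^\beta).
\end{equation}
\end{theorem}

The main case is $\beta=0$. Condition (H$_0$) holds if $U_0-U_+\in L^1$, and also if $U_0-U_+=o(x^{-1/2})$. The latter covers every perturbation that is dominated by a monotone $L^2$ function.

\begin{cor}\label{cor}
In the setting of Theorem \ref{thm:main}, the following statements hold.
\begin{enumerate}
\item[(a)] Under \textup{(H$_0$)}, the convergence \eqref{conv} holds with a constant shift if and only if $\cS(t)$ has a finite limit. This is the case whenever the improper integral $\int_0^\infty(U_0-U_+)\,dx$ converges.
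\item[(b)] Let $X^\sharp$ be any function with $\dot X^\sharp\in H^1(0,\infty)$ and $\dot X^\sharp(t)=o(t^{-1/2})$. There are data, arbitrarily close in $H^1$ to a translate of the profile, for which $X(t)-X^\sharp(t)$ has a finite limit.
\item[(c)] For every $\beta<\frac13$ there are data for which $X(t)-\cX(t)$ is not $o(t^\beta)$.
\end{enumerate}
\end{cor}

\begin{remark}
Part (b) allows $X(t)\sim\pm t^a$ for any $0<a<\frac12$, logarithmic drift, and persistent oscillation. This confirms the expectation of \cite[Remark 1.3]{KOW}. Part (a) shows that no time-dependent shift is needed when the mass is finite.
\end{remark}

\begin{remark}
In \eqref{law}, the $i$-wave starting at $x=\alpha_it$ meets the shock at time $t$. A wave emitted by the shock at time $\kappa t$ returns to it at time $t$, and each round trip multiplies the emitted mass by $-R$.

Two things are not determined explicitly. For $u_-<0$, the constant $X_\infty$ contains a convergent time integral of boundary values of the solution; see \eqref{Xinf}. For data violating (H$_0$), we do not identify $X$ up to $o(1)$, and part (c) shows that \eqref{law} cannot do so in general.
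\end{remark}

\begin{remark}
The proof has two parts. Sections \ref{sec:ent} and \ref{sec:high} give the convergence \eqref{conv} with an integrable dissipation. There we use the variational method of Mei--Yuan \cite{MY}. The weight, the monotone comparison profiles and the form of the penalty are theirs. We adapt them to constant viscosity and add a boundary term to the functional.

Section \ref{sec:loc} turns the anti-derivatives of the perturbation into subsolutions of viscous Hamilton--Jacobi equations. The maximum principle then controls each reflection with no loss in the constant, so that infinitely many reflections can be summed. Comparison with Burgers potentials, after smoothing and removal of the cross-diffusion, was used on the whole line in \cite{WY} through adjoint estimates. Our use of the energy to control transversal waves is in the spirit of Goodman \cite{Go}.
\end{remark}

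\section{Preliminaries}
We write $\|\cdot\|$ for the $L^2(\Rp)$ norm, $\int$ for $\int_{\Rp}dx$, and $D_t=\partial_t+u\partial_x$. Constants $C,c>0$ may depend on the end states and on the initial data, but not on time. A \emph{solution} on $[0,T]$ is understood to satisfy
\[
(\rho-\rho_+,u-u_+)\in C([0,T];H^1),\qquad u_{xx}\in L^2(0,T;L^2),\qquad \inf\rho>0 .
\]

\subsection{Viscous shock waves}
Set
\[
H(V)=u_-+\frac{V^{-\g}-p_-}{s},\qquad F(V)=u_--H(V)-s(V-v_-).
\]
By \eqref{RH}, $H(v_\pm)=u_\pm$ and $F(v_\pm)=0$. The function $F$ is strictly concave, so $F'(v_-)>0>F'(v_+)$. These inequalities say $\rho_-c_->s>\rho_+c_+$, which is the Lax condition. Integrating the traveling wave equations once gives
\begin{equation}\label{prof}
\tv'=F(\tv),\qquad \tu=\s-s\tv,\qquad \tilde h:=\tu-\tv'=H(\tv).
\end{equation}
We normalize $\tv(0)=v_m$, where $v_m$ is the maximum point of $F$. Then
\[
|\tv(y)-v_\pm|\le Ce^{-c|y|}\quad(\pm y\ge0),\qquad 0<\tv'(y)\le Ce^{-c|y|},\qquad|\tv''|\le C\tv' .
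\]

\subsection{Elementary inequalities}
For $v>0$ and $V\in[v_-,v_+]$, let $Q(v|V)=\int_V^v(V^{-\g}-y^{-\g})\,dy$. Then
\begin{equation}\label{Q}
Q(v|V)\ge c\min\{|v-V|,|v-V|^2\},\qquad \rho+p\le C\big(1+\rho Q(v|V)\big).
\end{equation}
Let $L(a,b)=a\log(a/b)-a+b\ge0$, with $L(0,b)=b$, and $L(a,0)=\infty$ for $a>0$. This function is convex, lower semicontinuous and homogeneous of degree one. Let $I(r)=\int_1^ry^{-1/\g}dy$. Since $I(r)\ge\log r$,
\begin{equation}\label{Xi}
\Xi(r):=rI(r)-r+1\ge L(r,1).
\end{equation}
The next inequality gives the boundary terms a sign.

\begin{lem}\label{lem:B}
The quantity $B(v,V)=V^\g Q(v|V)+(v-v_-)(V-v_-)/v_-$ is nonnegative. For $v$ in a compact subset of $(0,\infty)$, it is at least $c(v-V)^2$.
\end{lem}
\begin{proof}
Since $\int_V^v(1-(V/y)^{1/2})\,dy=(\sqrt v-\sqrt V)^2$, we have
\[
B(v,V)=\frac{(\sqrt{vV}-v_-)^2}{v_-}+\int_V^v\Big[\Big(\frac Vy\Big)^{1/2}-\Big(\frac Vy\Big)^{\g}\Big]dy .
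\]
The integrand has the sign of $y-V$ and a simple zero at $y=V$.
\end{proof}

\subsection{Effective velocity}
The effective velocity $h=u-v_x$ (see \cite{Ka,BD}) satisfies, in the sense of distributions,
\begin{equation}\label{eff}
\rho D_tv=u_x,\qquad \rho D_th=-p_x .
\end{equation}
Since $h-u_+$ is only in $L^2$, we use the following lemma.

\begin{lem}\label{lem:tr}
If $g\in C([0,T];L^2)$ and $D_tg\in L^2(0,T;L^2)$, then for $t_1\le t_2$,
\[
\int\rho g^2\Big|_{t_1}^{t_2}\le2\int_{t_1}^{t_2}\!\!\int\rho g\,D_tg\;dt .
\]
\end{lem}
\begin{proof}
Since $u\in L^2(0,T;W^{1,\infty})$, Friedrichs' commutator lemma gives $(\rho g^2)_t+(\rho ug^2)_x=2\rho gD_tg$. Test this with $\min\{x/\e,1\}$. By \eqref{BC} we have $u\le x\|u_x\|_{L^\infty}$. Hence the flux term is at most $\|u_x\|_{L^\infty}\int_0^\e\rho g^2dx$, whose time integral tends to zero with $\e$.
\end{proof}

\section{A priori estimates and proof of Theorem \ref{thm:main}}
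In this section we state the two main estimates and deduce the theorem from them.

\subsection{Local existence of solutions}
We use the standard local theory, which involves no smallness. See \cite[Proposition 3.1]{KOW}, and \cite{HKKL} for $u_-=0$.

\begin{prop}\label{prop:loc}
For data satisfying \eqref{IC}, there is a unique solution on some interval $[0,T]$. The time $T>0$ depends on the data only through an upper bound for $\|(\rho_0-\rho_+,u_0-u_+)\|_{H^1}+\|\log\rho_0\|_{L^\infty}$.
\end{prop}

\subsection{A priori estimates}
Given a shift $X$, we write $Y(t)=\s t+X(t)$. Profile functions are evaluated at $x-Y(t)$, and
\[
\phi=v-\tv,\qquad\psi=u-\tu,\qquad\bw=U-\tU .
\]

\begin{prop}\label{prop:en}
The solution is global, and $\rho$, $1/\rho$ and $u$ are bounded. There is $X\in C^1([0,\infty))$, with $Y>1$, such that $\|(\phi,\psi)(t)\|_{H^1}+|\dot X(t)|\to0$. Moreover, both $\|\psi_{xx}\|^2$ and
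\[
\cD(t):=\|\phi_x\|^2+\|\psi_x\|^2+\int\tv'(\phi^2+\psi^2)+\dot X^2+|u_-|\,\phi(t,0)^2
\]
are integrable on $(0,\infty)$. In particular, $X(t)=o(\sqrt t)$.
\end{prop}

This is proved in Sections \ref{sec:ent} and \ref{sec:high}.

\subsection{Construction of anti-derivatives}
Let $f(U)=(\rho u,\rho u^2+p)$. We define one anti-derivative of $\bw$ for each side of the shock:
\[
\bW^\pm(t,x)=\int_0^x(U-U_\pm)\,dy-\int_0^t\big(f(U)-f(U_\pm)-(0,u_x)\big)(\tau,0)\,d\tau-\int_{\pm\infty}^{x-Y(t)}(\tU(y)-U_\pm)\,dy .
\]
Write $\bW^\pm=W_1^\pm\be_1^\pm+W_2^\pm\be_2^\pm$. The profile satisfies $f(\tU)-f(U_\pm)-(0,\tu')=\s(\tU-U_\pm)$, so
\begin{equation}\label{Weq}
\bW^\pm_x=\bw,\qquad \bW^\pm_t=-\big(f(U)-f(\tU)\big)+(0,\psi_x)+\dot X\,(\tU-U_\pm).
\end{equation}
Since $\tU-U_\pm=(\tr-\rho_\pm)(1,\s)$, there is a constant $x_0$, depending only on the profile, such that
\begin{equation}\label{jump}
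\bW^+-\bW^-=(\rho_--\rho_+)\,(X(t)+x_0)\,(1,\s).
\end{equation}
For fixed $T_0$, the function $\int_0^{T_0}(f(U)-f(U_+)-(0,u_x))\,dt$ belongs to $H^1(\Rp)$. Therefore
\begin{equation}\label{init}
W_i^+(T_0,x)-m_i(x)\to0\qquad\text{as }x\to\infty .
\end{equation}

Let $\Omega^+=\{x\ge Y(t)\}$ and $\Omega^-=\{0\le x\le Y(t)\}$. For $T>T_0$, let $\Sigma$ be the part of the boundary of $\Omega^\pm\cap\{T_0\le t\le T\}$ through which lines of speed $\la_i^\pm$ enter. By \eqref{lax}, it consists of
\begin{itemize}
\item the part $t=T_0$, for $W_1^+$ and $W_2^+$;
\item the parts $t=T_0$ and $x=Y(t)$, for $W_1^-$;
\item the parts $t=T_0$ and $x=0$, for $W_2^-$.
\end{itemize}
The remaining lateral side is called the \emph{exit line}, and $x_T$ denotes its position at time $T$. Thus $x_T=0$ for $W_1^-$, and $x_T=Y(T)$ otherwise. Put $\xi=x-x_T-\la_i^\pm(t-T)$.

\begin{prop}\label{prop:max}
There is $C>0$ such that for every small $\e>0$ there exists $T_0$ with the following property. For $0\le\beta\le\frac13$, $T>T_0$, $\iota\in\{1,-1\}$ and each of the four functions $W=W_i^\pm$,
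\begin{equation}\label{max}
\iota W(T,x_T)\le\sup_\Sigma\Big(\iota W-\e T^{(\beta-1)/2}|\xi|\Big)+C\e T^\beta .
\end{equation}
Moreover, for large $T$ and all $z\ge z_T:=Y(T)-\la_2^+T$,
\begin{equation}\label{oneside}
W_2^+(T,Y(T))\le m_2(z)+C\frac{(z-z_T)^2}{T}+C\log T .
\end{equation}
\end{prop}

This is proved in Section \ref{sec:loc}. Estimate \eqref{oneside} is needed only for Corollary \ref{cor}(c).

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
By the Cauchy--Schwarz inequality, (H$_{1/3}$) holds for all data \eqref{IC}. In view of Proposition \ref{prop:en}, it remains to prove \eqref{beta} under (H$_\beta$).

\medskip\noindent$\bullet$ (Step 1: slowly varying functions)
Let $\mathcal O_\beta$ be the linear space of Lipschitz functions $g$ on $[0,\infty)$ such that
\[
\e_g(T):=\sup_{y\ge0}\frac{|g(y)-g(T)|}{T^\beta+T^{(\beta-1)/2}|y-T|}\to0\qquad\text{as }T\to\infty .
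\]
For such $g$, the function $\e_g$ is bounded on $(0,\infty)$, and $\e_{g(k\cdot)}(T)\le\max\{1,k\}\,\e_g(kT)$ for $k>0$. Hence $\mathcal O_\beta$ is invariant under dilations. By dominated convergence, it is also invariant under $g\mapsto\sum_n(-R)^ng(\kappa^n\cdot)$.

We claim that $m_i\in\mathcal O_\beta$. Let $y_1=1$ and $y_{n+1}=y_n+y_n^{(1+\beta)/2}$, and let $\hat m$ interpolate $m_i$ linearly at $0,y_1,y_2,\dots$. By (H$_\beta$),
\[
m_i-\hat m=o(y^\beta),\qquad \hat m'=o(y^{(\beta-1)/2}).
\]
This controls the quotient for $y\ge T/2$, since $y^\beta\le T^\beta+T^{\beta-1}|y-T|$. It also gives $\sup_{[0,T]}|m_i|=o(T^{(1+\beta)/2})$, which controls the quotient for $y\le T/2$.

We shall combine \eqref{max} with two observations. Let $g\in\mathcal O_\beta$ and $k>0$. First,
\begin{equation}\label{slow}
|g(y)-g(kT)|\le o(1)\big(T^\beta+T^{(\beta-1)/2}|\xi|\big)\qquad\text{whenever }|y-kT|\le C(|\xi|+\sqrt T).
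\end{equation}
Second, $g(kT)=o(T^{(1+\beta)/2})$, while $|\xi|\ge cT$ on any fixed bounded part of $\Sigma$. For large $T$, the expression under the supremum in \eqref{max} is therefore less than $-|g(kT)|$ on such a part. So fixed bounded parts of $\Sigma$ can be ignored when $W(T,x_T)$ is compared with $g(kT)$.

\medskip\noindent$\bullet$ (Step 2: waves ahead of the shock)
For $W_i^+$ we have $\xi=x-\alpha_iT+O(\sqrt T)$ on $\Sigma$. We use \eqref{max} with both signs, together with \eqref{init} and \eqref{slow}. Since $\e$ is arbitrary,
\begin{equation}\label{ahead}
W_i^+(T,Y(T))=M_i(T)+o(T^\beta),\qquad M_i:=m_i(\alpha_i\,\cdot)\in\mathcal O_\beta .
\end{equation}

\medskip\noindent$\bullet$ (Step 3: reflection at the boundary)
We show that the limit
\begin{equation}\label{binf}
b_\infty=\lim_{t\to\infty}\big(W_2^-+\vartheta W_1^-\big)(t,0)
\end{equation}
exists. Let $p(\rho|\rho_-)=p-p_--c_-^2(\rho-\rho_-)$. At $x=0$ we have $u=u_-$, and so
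\[
f(U)-f(U_-)=\tfrac12(\rho-\rho_-)(\la_1^-\be_1^-+\la_2^-\be_2^-)+(0,p(\rho|\rho_-)).
\]
Since $\la_2^-+\vartheta\la_1^-=0$ and $(0,1)=(\be_2^--\be_1^-)/(2c_-)$, it follows that
\[
\big(W_2^-+\vartheta W_1^-\big)(t,0)=\frac{1-\vartheta}{2c_-}\int_0^t\big(u_x-p(\rho|\rho_-)\big)(\tau,0)\,d\tau+o(1).
\]
If $u_-=0$, then $\vartheta=1$ and $b_\infty=0$.

Let $u_-<0$. Since $\psi(t,0)=O(e^{-ct})$, we have $|\bw(t,x)|^2\le C(1+x)\cD+Ce^{-ct}$. Hence $|U-U_-|^2(t,0)$ and $\int e^{-\mu x}|U-U_-|^2$ are integrable in time, for any $\mu>0$. It remains to treat $u_x(t,0)$. Choose
\[
k_0=-\frac{u_-^2+c_-^2}{u_-},\qquad \mu=\frac{\rho_-\la_1^-\la_2^-}{u_-}>0 .
\]
Then $\rho u^2+p+k_0\rho u=\text{const}+\mu(u-u_-)+q_0$ with $q_0=O(|U-U_-|^2)$. Test the conservation law for $\rho(u+k_0)$ with $e^{-\mu x}$. Since $\int e^{-\mu x}(\mu(u-u_-)-u_x)=0$, we get
\[
\frac d{dt}\int e^{-\mu x}\rho(u+k_0)=-u_x(t,0)+q_0(t,0)-\mu\int e^{-\mu x}q_0 .
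\]
The integral on the left converges as $t\to\infty$, by Proposition \ref{prop:en}. Thus $\int_0^tu_x(\tau,0)\,d\tau$ converges, and \eqref{binf} follows.

\medskip\noindent$\bullet$ (Step 4: summing the reflections)
Let $A_i(t)=W_i^-(t,Y(t))$ and $g=k_1M_1+k_2M_2$. Take the scalar product of \eqref{jump} with $(\s,-1)$ and with $(1,0)$. Using \eqref{ahead} and $(\la_2^--\s)/(\s-\la_1^-)=\kappa\vartheta$, we obtain
\begin{align}
A_1-\kappa\vartheta A_2&=g+o(t^\beta),\label{j1}\\
(\rho_--\rho_+)(X+x_0)&=M_1+M_2-A_1-A_2+o(t^\beta).\label{j2}
\end{align}
Define
\[
a(t)=\sum_{n\ge0}(-R)^n\big(g(\kappa^nt)+\kappa\vartheta b_\infty\big),\qquad\delta=A_1-a .
\]
Then $a\in\mathcal O_\beta$ and $a(t)+Ra(\kappa t)=g(t)+\kappa\vartheta b_\infty$. Write $\kappa=\kappa_1\kappa_2$, where $\kappa_1=(1-\s/\la_1^-)^{-1}$ and $\kappa_2=1-\s/\la_2^-$. Fix any $T_2>0$.

For $W_1^-$, we have $\xi=(\s-\la_1^-)(t-\kappa_1T)+X(t)$ on the line $x=Y(t)$, where $W_1^-=a+\delta$. So \eqref{max} and Step 1 give
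\[
|W_1^-(T,0)-a(\kappa_1T)|\le\sup_{[T_2,T]}|\delta|+o(T^\beta).
\]
For $W_2^-$, we have $\xi=-\la_2^-(t-\kappa_2T)-X(T)$ on the line $x=0$. There we compare $W_2^-$ with $b_\infty-\vartheta a(\kappa_1t)$, using \eqref{binf} and the last estimate. In the same way we get
\begin{equation}\label{A2}
|A_2(T)-b_\infty+\vartheta a(\kappa T)|\le\vartheta\sup_{[T_2,T]}|\delta|+o(T^\beta).
\end{equation}
Inserting this into \eqref{j1} yields
\[
|\delta(T)|\le R\sup_{[T_2,T]}|\delta|+o(T^\beta).
\]
Since $R<1$, it follows that $\sup_{[T_2,T]}|\delta|\le C_\e+\e T^\beta$ for every $\e>0$. If $\beta>0$, this says $\delta=o(T^\beta)$. If $\beta=0$, it says that $\delta$ is bounded. Letting $T\to\infty$ and then $T_2\to\infty$ gives $\limsup|\delta|\le R\limsup|\delta|$, so again $\delta=o(T^\beta)$.

By \eqref{A2}, in which $T_2$ is arbitrary, and by \eqref{j2},
\[
(\rho_--\rho_+)(X(t)+x_0)=M(t)-a(t)+\vartheta a(\kappa t)-b_\infty+o(t^\beta),\qquad M:=M_1+M_2 .
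\]
On the other hand, $\cS(t)=M(t)+RM(\kappa t)-g(t)+\vartheta g(\kappa t)$, and the terms with $M$ telescope in \eqref{law}. This proves \eqref{beta} with
\begin{equation}\label{Xinf}
X_\infty=-x_0-\frac{(1+\kappa\vartheta)\,b_\infty}{(1+R)(\rho_--\rho_+)} .
\end{equation}
\qed

\section{Relative entropy estimates}\label{sec:ent}
Here we work on the maximal interval of existence. We construct a decreasing functional and deduce uniform bounds on the solution.

\subsection{Construction of the functional}
Let $\omega_\pm=\log v_\pm$. Let $\mathcal A$ be the set of nondecreasing, locally absolutely continuous functions $\omega:[0,\infty)\to[\omega_-,\omega_+]$. For $\omega\in\mathcal A$ put
\[
V=e^\omega,\quad P=V^{-\g},\quad H=H(V),\quad F=F(V),\quad n=\frac{\omega_x}\rho,\quad J=n-F,
\]
and
\[
r=\frac pP,\qquad\theta=\frac{s(h-H)}P,\qquad\Phi=\frac1P\Big(\frac{(h-H)^2}2+Q(v|V)\Big).
\]
Differentiating in $\omega$ at fixed $(v,h)$ gives
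\begin{equation}\label{Phiw}
\Phi_\omega=\frac{\g P}{s^2}\Big(\theta+\frac{\theta^2}2\Big)+VI(r),\qquad F_\omega=\frac{\g P}s-sV,\qquad H_\omega=-\frac{\g P}s .
\end{equation}
Since $VI(r)=\g(Q/P+V-v)$, \eqref{Q} shows that $|\Phi_\omega|\le C(1+\Phi)$ for all $v>0$. Define
\[
\cE(t,\omega)=\int\rho\Big(\Phi+\frac{L(n,F)}s\Big)+\frac1s\int_{\omega_-}^{\omega(0)}\log\frac{u_--H(e^y)}{F(e^y)}\,dy,\qquad E(t)=\inf_{\omega\in\mathcal A}\cE(t,\omega).
\]
All terms are nonnegative, and $E(t)\le\cE(t,\omega_+)<\infty$. If $\cE(t,\omega)<\infty$, then $V\to v_+$ at infinity, and $V-v_+$, $h-H$ and $F$ belong to $L^2$. The last term of $\cE$ is chosen so that the comparison velocity $H+n$ of a minimizer satisfies \eqref{BC}.

\begin{lem}\label{lem:min}
The infimum $E(t)$ is attained. For every minimizer, $n$ is positive and locally absolutely continuous, and
\begin{equation}\label{EL}
(\log n)_x=\rho\,(s\Phi_\omega+F_\omega),\qquad (H+n)(0)=u_- .
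\end{equation}
In particular, $J_x=s\omega_x\Phi_\omega$ and $J(0)=s(V(0)-v_-)$. Moreover,
\begin{equation}\label{harn}
\Big|\log\frac{n(x)}{n(x')}\Big|\le C\Big(E(t)+\Big|\int_x^{x'}\rho\,dy\Big|\Big),\qquad n\le Ce^{CE(t)},\qquad n(\infty)=0 .
\end{equation}
\end{lem}

\begin{proof}
Along a minimizing sequence, $\omega_x$ is locally bounded in $L\log L$. A subsequence therefore converges locally uniformly, and its derivatives converge weakly in $L^1_{\rm loc}$. Since $\rho L(n,F)=L(\omega_x,\rho F)$, convexity and Fatou's lemma show that the limit is a minimizer.

Fix $\ell>0$. We have $\int_0^\ell\omega_x\log F\,dx=\int_{\omega(0)}^{\omega(\ell)}\log F(e^y)\,dy$. Hence, up to terms that depend only on $\omega|_{[\ell,\infty)}$, the quantity $s\cE$ equals
\begin{equation}\label{red}
\int_0^\ell\rho\,(s\Phi+F+n\log n-n)\,dx+\int_{\omega_-}^{\omega(0)}\log(u_--H(e^y))\,dy .
\end{equation}
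A constant minimizer would equal $\omega_+$. But replacing $\omega_+$ by $\omega_+-\e(1-x)_+$ changes \eqref{red} by $\e\log\e+O(\e)<0$. So $\omega(\ell)>\omega(0)$ for all large $\ell$.

On $[0,\ell]$, define $n_*>0$ by
\[
(\log n_*)_x=\rho(s\Phi_\omega+F_\omega),\qquad\int_0^\ell\rho n_*\,dx=\omega(\ell)-\omega(0),
\]
and let $\omega_*=\omega(0)+\int_0^x\rho n_*\,dy$. The functions $\omega+\e(\omega_*-\omega)$, extended by $\omega$, are admissible for $0\le\e\le1$. We use the convexity of $n\log n$, let $\e\downarrow0$, and integrate by parts:
\[
0\le\int_0^\ell\big[(\log n_*)_x(\omega_*-\omega)+\rho(n_*\log n_*-n\log n)\big]dx=-\int_0^\ell\rho L(n,n_*)\,dx .
\]
Thus $n=n_*$, which is the first part of \eqref{EL}.

Now $\omega+\e(1-x)_+$ is admissible for small $\e>0$, and also for small $\e<0$ if $\omega(0)>\omega_-$. It changes \eqref{red} by
\[
-\e\log n(0)+\int_{\omega(0)}^{\omega(0)+\e}\log(u_--H(e^y))\,dy+o(\e).
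\]
Since $H(v_-)=u_-$, this excludes $\omega(0)=\omega_-$. It then gives $n(0)=u_--H(V(0))$.

The first bound in \eqref{harn} follows from \eqref{EL} and $|\Phi_\omega|\le C(1+\Phi)$. Averaging it over an interval $[x,x']$ of unit mass gives $n(x)\le Ce^{CE(t)}(\omega_+-\omega(x))$, which proves the rest.
\end{proof}

\subsection{Dissipation of the minimum}

\begin{lem}\label{lem:diss}
The function $E$ is continuous and nonincreasing. Hence $d:=-E'$ exists almost everywhere, and its time integral is at most $E(0)$. Whenever $d(t)$ exists, every minimizer at time $t$ satisfies $\mathcal G\le d(t)$, where
\[
\mathcal G=\int\Big[\frac{v\,r_x^2}{\g r}+\omega_x\Big(\frac{\g Pr\theta^2}{2s}+sV\Xi(r)\Big)\Big]+\Big[\s\rho_-(V-v_-)+|u_-|\rho B(v,V)\Big]_{x=0}\ge0 .
\]
\end{lem}

\begin{proof}
On a compact time interval $[0,T]$, $\|V-v_+\|$ is bounded over all minimizers. For these $\omega$,
\[
|\cE(t,\omega)-\cE(t',\omega)|\le C_T\|(\rho,u)(t)-(\rho,u)(t')\|_{H^1}.
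\]
Hence $E$ is continuous.

Fix $t_0$ and a minimizer $\omega$ at $t_0$, and keep $\omega(x)$ fixed in time. Note that $\omega_x\in L^1\cap L^\infty$. We use \eqref{eff}, Lemma \ref{lem:tr} with $g=(h-H)/\sqrt P$, and $\partial_\rho L(\omega_x,\rho F)=-J$. For $t>t_0$ they give
\[
E(t)-E(t_0)\le\cE(t,\omega)-\cE(t_0,\omega)\le\int_{t_0}^t\mathcal R\,d\tau,
\]
where
\[
\mathcal R=\frac{\rho u_-Q}{P}\Big|_{x=0}+\int\Big[-\frac{\theta p_x}s-(r-1)u_x+\rho u\,\omega_x\Phi_\omega+\frac{(\rho u)_xJ}s\Big].
\]
The function $\mathcal R$ is continuous in time. It therefore suffices to prove $\mathcal R(t_0)=-\mathcal G$, because a continuous function with nonpositive upper right Dini derivative is nonincreasing.

At $t_0$, the last two terms of the integrand add up to $(\rho uJ)_x/s$, by Lemma \ref{lem:min}. For the first two terms, put
\[
\hat u=u-H-n=\frac{P\theta}s-\frac{v\,r_x}{\g r}.
\]
This function vanishes at $x=0$ and at infinity. We have $p_x=Pr_x-\g Pr\omega_x$. By \eqref{Phiw} and \eqref{EL}, we also have $(H+n)_x=s\omega_x(\Phi_\omega-V)$. Therefore
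\begin{align*}
-\frac{\theta p_x}s-(r-1)u_x
&=-\big((r-1)\hat u\big)_x-\frac{v\,r_x^2}{\g r}+\omega_x\Big[\frac{\g Pr\theta}s-s(r-1)(\Phi_\omega-V)\Big]\\
&=\big(J-(r-1)\hat u\big)_x-\frac{v\,r_x^2}{\g r}-\omega_x\Big[\frac{\g Pr\theta^2}{2s}+sV\Xi(r)\Big].
\end{align*}
In the second line we inserted \eqref{Phiw} in the term $-sr\Phi_\omega$ and used $s\omega_x\Phi_\omega=J_x$.

After integration, the terms at $x=0$ are
\[
\frac{\rho u_-Q}P-\Big(1+\frac{\rho u_-}s\Big)J=\frac{\rho u_-Q}P-(s+\rho u_-)(V-v_-).
\]
By \eqref{RH}, $s+\rho u_-=\s\rho_-+|u_-|\rho(v-v_-)/v_-$. So these terms equal $-\s\rho_-(V-v_-)-|u_-|\rho B(v,V)$. Finally, $\mathcal G\ge0$ by \eqref{Xi} and Lemma \ref{lem:B}.
\end{proof}

\subsection{Uniform bounds}

\begin{lem}\label{lem:unif}
The solution is global, and for all $t\ge0$,
\[
\|\log\rho\|_{L^\infty}+\|u\|_{L^\infty}+\|v_x\|+\|u_x\|+\int_t^{t+1}\|u_{xx}\|^2d\tau\le C .
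\]
\end{lem}

\begin{proof}
Take a minimizer at any time. By \eqref{Q}, the set $\{|\sqrt r-1|>\frac14\}$ has mass at most $CE(0)$. Hence
\begin{equation}\label{near}
\text{every $x$ lies in an interval of mass $\le C$ containing a point where $|\sqrt r-1|\le\tfrac14$.}
\end{equation}
By the Cauchy--Schwarz inequality, $\sqrt r$ oscillates by at most $C\sqrt{d(t)}$ on such an interval. So there is $\delta_0>0$ such that $d(t)\le\delta_0$ implies $|\sqrt r-1|\le\frac12$ everywhere. Call $t_0$ \emph{good} if $d(t_0)\le\delta_0$ or $t_0=0$. The other times form a set of measure at most $E(0)/\delta_0$.

Let $t_0$ be good. Freeze a minimizer at $t_0$, and set $A=H+(u_--H|_{x=0})e^{-x}$. At time $t_0$, the density is bounded above and below by uniform constants. By \eqref{harn}, $V_x$, $P_x$ and $A_x$ are then bounded in $L^1\cap L^\infty$. Since $v=Vr^{-1/\g}$, we also have $\|v_x(t_0)\|\le C$. Thus
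\[
\mathcal K(t)=\int\rho\Big(\frac{(u-A)^2}2+Q(v|V)\Big)
\]
satisfies $\mathcal K(t_0)\le C$. Since $A(0)=u_-\le0$, the equations and \eqref{Q} give
\begin{align*}
\mathcal K'&\le-\int(u-A)_xu_x-\int\big(p-P+\rho u(u-A)\big)A_x+\int(A-\rho uV)P_x\\
&\le-\tfrac12\|u_x\|^2+C(1+\mathcal K).
\end{align*}

Given $t$, choose a good $t_0\le(t-1)_+$ with $t-t_0\le E(0)/\delta_0+2$. Then
\[
\mathcal K(t)+\int_{(t-1)_+}^t\|u_x\|^2d\tau\le C .
\]
Let $V^t$ come from a minimizer at time $t$. By \eqref{Q}, $|V-V^t|^2\le CQ(v|V)+CQ(v|V^t)$. Hence
\[
\int\rho v_x^2=\int\rho(u-h)^2\le C\int\rho\big[(u-A)^2+e^{-2x}+|V-V^t|^2+(h-H(V^t))^2\big]\le C .
\]
Since $|(\log v)_x|=\rho|v_x|$, this and \eqref{near} bound $\|\log v\|_{L^\infty}$. Consequently $\|v_x\|\le C$ and $\|u\|_{L^\infty}^2\le C(1+\|u_x\|)$.

Multiplying the momentum equation by $-vu_{xx}$ now gives
\[
\frac d{dt}\|u_x\|^2+c\|u_{xx}\|^2\le C(1+\|u_x\|^2)^2 .
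\]
The uniform Gronwall lemma yields the remaining bounds. Finally, the inequality for $\mathcal K$ with $t_0=0$ bounds $\|(\rho-\rho_+,u-u_+)\|$ on bounded time intervals. By Proposition \ref{prop:loc}, the solution is global.
\end{proof}

\section{Construction of the shift and higher order estimates}\label{sec:high}
In this section we complete the proof of Proposition \ref{prop:en}. From now on we fix $\zeta\in C_c^\infty(-1,1)$ with $\zeta\ge0$, $\zeta(0)>0$ and unit integral.

\subsection{Comparison with a translate of the profile}

\begin{lem}\label{lem:comp}
There is $\delta_1>0$ with the following property. If $d=d(t)\le\delta_1$, then there is $Y_*>0$ such that $\phi_*=v-\tv(\cdot-Y_*)$ and $\psi_*=u-\tu(\cdot-Y_*)$ satisfy
\begin{gather*}
\|\phi_*\|_{L^\infty}^4+\|\partial_x\phi_*\|^2+|\tv(-Y_*)-v_-|^2+|u_-|\phi_*(0)^2\le Cd,\\
\int_{\Rp\cap\{|x-Y_*|\le\ell\}}(\phi_*^2+\psi_*^2)\,dx\le C_\ell\,d\qquad\text{for every }\ell>0 .
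\end{gather*}
\end{lem}

\begin{proof}
Take a minimizer, and note that $v-V=V(r^{-1/\g}-1)$. Lemmas \ref{lem:B}, \ref{lem:diss} and \ref{lem:unif} give
\begin{equation}\label{coer}
\|(v-V)_x\|^2+\int V_x\big[(v-V)^2+(h-H)^2\big]+\big[V-v_-+|u_-|(v-V)^2\big]_{x=0}\le Cd .
\end{equation}
Since $\|v-V\|\le C$, also $\|v-V\|_{L^\infty}^4\le Cd$. Write $V_x=n-j$, where $j=(v-V)V_x/V$. From \eqref{coer}, $J_x=s\omega_x\Phi_\omega$ and $J(\infty)=0$, we get
\[
\|j\|_{L^1}+\|j\|+\|J\|_{L^\infty}+\|J_x\|_{L^1}\le C\sqrt d .
\]
For small $d$ we have $V(0)<v_m$, so $V(Y_*)=v_m$ for some $Y_*>0$.

In this proof $\tv$ stands for $\tv(\cdot-Y_*)$. Let $g=n-\tv'$, and let $a(x)$ be the divided difference of $F$ at $V(x)$ and $\tv$. Then
\begin{align*}
(V-\tv)_x&=a\,(V-\tv)+J-j,&(V-\tv)(Y_*)&=0,\\
g_x&=F'(\tv)g-F'(\tv)j+\big(F'(V)-F'(\tv)\big)V_x+J_x,&g(Y_*)&=J(Y_*).
\end{align*}
At each point, $V$ and $\tv$ lie on the same side of $v_m$. By the concavity of $F$, both $a$ and $F'(\tv)$ have the sign of $Y_*-x$, and their absolute values are at least $c$ for $|x-Y_*|\ge1$. So, when the two equations are solved away from $Y_*$, their kernels are bounded by $Ce^{-c|x-y|}$.

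The first equation gives $\|V-\tv\|_{L^\infty}\le C\sqrt d$. The source in the second is then $O(\sqrt d)$ in $L^1$, so $\|g\|\le C\sqrt d$. Hence $\|(V-\tv)_x\|=\|g-j\|\le C\sqrt d$, and the first claim follows.

Finally, $n(Y_*)=F(v_m)+J(Y_*)\ge c$. By \eqref{harn}, $V_x\ge c_\ell$ for $|x-Y_*|\le\ell$. The second claim now follows from \eqref{coer} and the identity $\psi_*=h-H(\tv)+\partial_x\phi_*$, which comes from \eqref{prof}.
\end{proof}

\subsection{Construction of the shift}
By Lemma \ref{lem:unif}, $\|v_t\|+\|v_x\|\le C$, so $\|v(t)-v(t')\|_{L^\infty}^2\le C|t-t'|$. Since $d$ is integrable, every large $t$ is within $o(1)$ of a time at which $d=o(1)$. Lemma \ref{lem:comp} therefore provides $Y_0(t)\to\infty$ such that $\|\rho(t)-\tr(\cdot-Y_0(t))\|_{L^\infty}\to0$.

Consider the $C^1$ function
\[
\Psi(t,y)=\int\zeta(x-y)\big(\rho(t,x)-\tr(x-y)\big),\qquad y>1 .
\]
It equals $\Psi_0(y-Y_0(t))+o(1)$ in $C^1(1,\infty)$, where
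\[
\Psi_0(y)=\int_{\mathbb R}\zeta(z)(\tr(z+y)-\tr(z))\,dz,\qquad\Psi_0(0)=0,\qquad\Psi_0'<0 .
\]
So for $t\ge T_1$, with $T_1$ large, $\Psi(t,\cdot)$ has a unique zero $Y(t)$. We have $Y-Y_0\to0$, and $\Psi_y\le-c$ for $|y-Y(t)|\le1$. In particular, $Y$ is $C^1$ and $\|\phi(t)\|_{L^\infty}\to0$. Extend $Y$ to a $C^1$ function greater than $1$ on $[0,\infty)$, and put $X=Y-\s t$.

Differentiate $\Psi(t,Y(t))=0$, and use the mass equation and $\rho(u-\s)+s=\rho(\psi+s\phi)$. This gives
\begin{equation}\label{Xdot}
-\Psi_y(t,Y)\,\dot X=\int\zeta'(x-Y)\,\rho\,(\psi+s\phi).
\end{equation}

Decrease $\delta_1$ if necessary. When $d(t)\le\delta_1$, the argument above applies with $Y_*$ in place of $Y_0$. It gives $|Y-Y_*|\le1$, and then $|Y-Y_*|\le C|\Psi(t,Y_*)|\le C\sqrt d$. Hence, for almost every $t\ge T_1$,
\begin{equation}\label{loc}
\|\phi_x\|^2+\dot X^2+|u_-|\phi(t,0)^2\le Cd,\qquad\int_{\Rp\cap\{|x-Y|\le\ell\}}(\phi^2+\psi^2)\,dx\le C_\ell\,d .
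\end{equation}
When $d(t)>\delta_1$, these bounds follow directly from Lemma \ref{lem:unif} and \eqref{Xdot}. In particular, $\dot X$ is bounded and square integrable, and $Y(t)\sim\s t$.

We also have the elementary bound
\begin{equation}\label{ptw}
(\phi^2+\psi^2)(x)\le C\int_{Y-1}^{Y+1}(\phi^2+\psi^2)\,dy+C(1+|x-Y|)\|(\phi_x,\psi_x)\|^2 .
\end{equation}
Using it for $|x-Y|>\ell$, with $\ell$ large, we get from \eqref{loc}
\begin{equation}\label{wt}
\int\tv'(\phi^2+\psi^2)\le C_\e d+\e\|\psi_x\|^2\qquad\text{for every }\e>0 .
\end{equation}
It also follows from \eqref{ptw} that $\int e^{-c|x-Y|}(\phi^2+\psi^2)\le C\cD$.

\subsection{Energy estimates}
Let $\Lambda=\rho(\psi+s\phi-\dot X)$. Every profile function $\tilde g$ satisfies $\rho D_t\tilde g=(\Lambda-s)\tilde g'$. With $\chi=h-\tilde h=\psi-\phi_x$, it follows that
\begin{equation}\label{pert}
\begin{gathered}
\rho D_t\phi=\psi_x-\Lambda\tv',\qquad\rho D_t\psi+(p-\tp)_x=\psi_{xx}-\Lambda\tu',\\
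\rho D_t\chi+(p-\tp)_x=-\Lambda\tilde h' .
\end{gathered}
\end{equation}
Let $\eta=\psi^2/2+Q(v|\tv)$ and $\cF=\rho u\eta+\psi(p-\tp)-\psi\psi_x$. Then
\begin{equation}\label{en}
\begin{aligned}
(\rho\eta)_t+\cF_x+\psi_x^2&=s\tv'\big(p-\tp+\g\tv^{-\g-1}\phi\big)+\Lambda(\tp'\phi-\tu'\psi)\\
&=O\big(\tv'(\phi^2+\psi^2+\dot X^2)\big).
\end{aligned}
\end{equation}
At $x=0$, both $\psi$ and $\psi_t$ are $O(e^{-ct})$, and $\rho u\eta\le0$. The function $d_1=d+e^{-ct}(1+\|u_{xx}\|)$ is integrable by Lemma \ref{lem:unif}. From \eqref{loc}, \eqref{wt} and \eqref{en}, we obtain for $t\ge T_1$
\[
\frac d{dt}\int\rho\eta+\frac12\|\psi_x\|^2\le Cd_1 .
\]
Thus $\cD\in L^1(0,\infty)$, and $\int\rho\eta$ has a finite limit.

Next, multiply the equation for $\psi$ by $-v\psi_{xx}$. Since $\|(p-\tp)_x\|^2+\|\Lambda\tv'\|^2\le C\cD$, we get
\[
\frac d{dt}\|\psi_x\|^2+c\|\psi_{xx}\|^2\le C(\cD+d_1).
\]
Hence $\|\psi_{xx}\|^2$ is integrable and $\|\psi_x\|\to0$. Consequently $\|\psi\|_{L^\infty}\to0$, and $\dot X\to0$ by \eqref{Xdot}.

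\subsection{Decay in $H^1$}
In the region $\pm(x-Y)\ge-2$, write $\bw=w_1\be_1^\pm+w_2\be_2^\pm$. To first order at $U_\pm$,
\[
\rho-\tr=w_1+w_2,\qquad\psi=\frac{c_\pm}{\rho_\pm}(w_2-w_1).
\]
Therefore, up to errors $O(|\bw|^3+e^{-c|x-Y|}|\bw|^2)$,
\begin{equation}\label{quad}
\rho\eta=\frac{c_\pm^2}{\rho_\pm}(w_1^2+w_2^2),\qquad\cF+\psi\psi_x=\frac{c_\pm^2}{\rho_\pm}(\la_1^\pm w_1^2+\la_2^\pm w_2^2).
\end{equation}

\medskip\noindent$\bullet$ (Ahead of the shock)
Let $\Theta_\ell=\min\{1,(x-Y)_+/\ell\}$ with $\ell\ge1$. By \eqref{lax} and \eqref{quad}, for large $t$ and $x\ge Y$,
\[
\cF-\dot Y\rho\eta\le C\psi_x^2+Ce^{-c|x-Y|}|\bw|^2 .
\]
So \eqref{en} gives $\frac d{dt}\int\Theta_\ell\,\rho\eta\le C\cD$, with $C$ independent of $\ell$. Since $\|\bw\|_{L^\infty}\to0$, we have for all large $t_0$
\[
\limsup_{t\to\infty}\int_Y^\infty\rho\eta\,dx\le\int\Theta_\ell\,\rho\eta\Big|_{t=t_0}+C\int_{t_0}^\infty\cD\,dt .
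\]
Letting $\ell\to\infty$ and then $t_0\to\infty$ shows that the left side is zero.

\medskip\noindent$\bullet$ (Behind the shock)
Let $\Gamma=\g\int_0^\phi y(\tv+y)^{-\g-1}dy$. By \eqref{pert},
\[
(-\rho\phi\psi)_t+\Big(\frac{\psi^2}2+\Gamma-\rho u\phi\psi+\phi\psi_x\Big)_x=\phi_x\psi_x+O\big(\tv'(\phi^2+\psi^2+\dot X^2)\big).
\]
Test this with the bounded weight $(x/t)(1-\Theta_1)$, which vanishes at $x=0$:
\[
-\frac d{dt}\int\frac xt(1-\Theta_1)\rho\phi\psi=\frac1t\int_0^Y\Big[\frac{\psi^2}2+\Gamma+\rho\Big(\frac xt-u\Big)\phi\psi+\phi\psi_x\Big]dx+O(\cD).
\]
At $U_-$ we have $\Gamma=\frac12\rho_-^2c_-^2\phi^2$ to leading order. For $0\le x\le Y$ and large $t$,
\[
|\rho_-(x/t-u_-)|\le s+o(1)<\rho_-c_- .
\]
So the bracket is at least $c|\bw|^2-C\psi_x^2-Ce^{-c|x-Y|}|\bw|^2$. It follows that $t^{-1}\|\bw\|_{L^2(0,Y)}^2$ is integrable at infinity. Hence the limit of $\int\rho\eta$ is zero.

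\medskip
Finally, apply Lemma \ref{lem:tr} to $\chi$ on $[t',t]$, and average over $t'\in[t-1,t]$. This gives
\[
\|\chi(t)\|^2\le C\int_{t-1}^t(\|\psi\|^2+\cD)\,d\tau\to0 .
\]
Thus $\|\phi_x\|\to0$, and Proposition \ref{prop:en} is proved. \qed

\section{Pointwise estimates for the anti-derivatives}\label{sec:loc}
We now prove Proposition \ref{prop:max}. Fix a side $\pm$ and drop it from the superscripts. Fix a family $i$ and a sign $\iota$, and let $j$ be the other family. Set
\[
\nu=\frac1{2\rho_\pm},\qquad\cL=\partial_t+\la_i\partial_x-\nu\partial_x^2 .
\]

\subsection{Construction of a subsolution}

\begin{lem}\label{lem:sub}
There are constants $a_*$ and $C$ with the following property. For every small $\e>0$, there are $T_0\ge64$ and a function $N$ on $\Omega\cap\{t\ge T_0\}$, of class $C^1$ in $t$ and $C^2$ in $x$, such that
\[
|N-\iota W_i|\le C\e,\qquad\cL N\le a_*N_x^2,
\]
and the outward $x$-derivative of $N$ on the exit line is at most $-\e/2$. If $i=2$ and $\iota=1$, one can take $a_*<0$.
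\end{lem}

\begin{proof}
By Proposition \ref{prop:en}, the number
\[
\e_0=\sup_{t\ge T_0}\big(\|\bw\|_{H^1}+|\dot X|\big)+\Big(\int_{T_0}^\infty\cD\,dt\Big)^{1/2}
\]
tends to zero as $T_0\to\infty$. We smooth in $x$ at unit scale, by setting $\bar g(x)=\int_{-1}^1\zeta(y)g(x+1+y)\,dy$. Since $\|\bw_x\|^2\le C\cD$ and $\|\bw\|\le C$,
\begin{equation}\label{moll}
|\bw(y)-\bar\bw(x)|\le C\sqrt\cD\quad\text{for }x\le y\le x+2,\qquad\|\bw\|_{L^\infty}^2\le C\sqrt\cD .
\end{equation}
Put
\[
\Err=|\bar\bw|\sqrt\cD+\cD+\e_0e^{-c|x-Y|}.
\]
Call a function \emph{negligible} if it is
\[
O\big(|\bw||\bw_x|+|\bw|^3+e^{-c|x-Y|}(|\bw|+|\bw_x|+|\dot X|)\big).
\]
If $g$ is negligible within distance $2$ of $\Omega$, then \eqref{moll} shows that $\bar g$ and $\bar g_x$ are $O(\Err)$ on $\Omega$.

\medskip\noindent$\bullet$ (Diagonalization)
We have $f(U)-f(\tU)=f'(\tU)\bw+(0,q)$, where
\[
q=\rho\psi^2+p-\tp-p'(\tr)(\rho-\tr),\qquad c|\bw|^2\le q\le C|\bw|^2 .
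\]
The following functions are negligible:
\[
(f'(\tU)-f'(U_\pm))\bw,\qquad \dot X(\tU-U_\pm),\qquad q_x,\qquad\psi_x-\frac{c_\pm}{\rho_\pm}(w_2-w_1)_x .
\]
Recall that $(0,1)=(\be_2-\be_1)/(2c_\pm)$. For $\{k,l\}=\{1,2\}$, \eqref{Weq} then gives
\begin{equation}\label{diag}
\begin{gathered}
(\partial_t+\la_k\partial_x)\bar W_k=\nu(\bar w_k-\bar w_l)_x+Q_k,\\
Q_k=\frac{(-1)^{k+1}}{2c_\pm}\,\bar q+O(\Err),\qquad\partial_xQ_k=O(\Err).
\end{gathered}
\end{equation}

\medskip\noindent$\bullet$ (Removal of the cross-diffusion)
Let $b=\nu/(\la_i-\la_j)$. We use \eqref{diag} for $k=i$, and its $x$-derivative for $k=j$. The terms with $\partial_x\bar w_j$ cancel, and we find
\[
\cL(\bar W_i+b\bar w_j)=-b\nu\,\partial_x^2\bar w_i+Q_i+O(\Err).
\]
Let $g$ be $-b\nu\,\partial_xw_i$ on $\Rp$, extended by zero to $\mathbb R$. Let $Z$ solve
\[
\cL Z=\bar g_x\quad\text{on }(T_0,\infty)\times\mathbb R,\qquad Z(T_0)=0 .
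\]
The $x$-derivative of the smoothed heat kernel at time $\tau$ has $H^1$ norm at most $C(1+\tau)^{-3/4}$, which is square integrable in $\tau$. Duhamel's formula and the Cauchy--Schwarz inequality give the first bound below. The $H^1$ energy estimate for $Z$ gives the second:
\[
\|Z(t)\|_{W^{1,\infty}}\le C\e_0,\qquad\int_{T_0}^\infty\|Z_x\|_{L^\infty}^2dt\le C\int_{T_0}^\infty\|\bar g\|_{H^1(\mathbb R)}^2dt\le C\e_0^2 .
\]
On $\Omega$ we now have
\[
\cL(\bar W_i+b\bar w_j-Z)=Q_i+O(\Err).
\]

\medskip\noindent$\bullet$ (Removal of the transversal wave)
Let $\mathcal T(t,x)=\int_x^\infty\rho\eta\,dy$. By \eqref{en}, $\mathcal T_t=\cF+O(\cD)$. Both $\psi\psi_x$ and $\mathcal T_{xx}$ are negligible. Hence \eqref{quad} and \eqref{moll} give
\[
\cL\bar{\mathcal T}=\frac{c_\pm^2}{\rho_\pm}(\la_j-\la_i)\,\bar w_j^2+O(\Err).
\]
Define
\[
N_1=\iota(\bar W_i+b\bar w_j-Z)+\frac{K\bar{\mathcal T}}{\la_i-\la_j}.
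\]
We have $c|\bar\bw|^2\le\bar q\le C|\bar\bw|^2+C\cD$. For a large constant $K$, Young's inequality yields
\begin{equation}\label{N1}
\cL N_1\le a_1\bar w_i^2+C\cD+C\e_0e^{-c|x-Y|}
\end{equation}
with a constant $a_1\neq0$. If $i=2$ and $\iota=1$, then $\bar q$ enters with a negative sign, and we can take $a_1<0$. Moreover,
\begin{equation}\label{N1b}
|N_1-\iota W_i|+|\partial_xN_1|\le C\e_0,\qquad|\partial_xN_1-\iota\bar w_i|^2\le C\big(\cD+\|Z_x\|_{L^\infty}^2\big).
\end{equation}
In the last bound we used $|\bar{\mathcal T}_x|\le C\|\bw\|_{L^\infty}^2\le C\sqrt\cD$.

\medskip\noindent$\bullet$ (Layer corrections)
Let $\Theta(y)=\int_0^y\operatorname{sech}(\mu z)\,dz$. Put $\Pi=\Theta(x-Y)$ on $\Omega^+$, and $\Pi=\Theta(x-Y)+\Theta(x)$ on $\Omega^-$. By \eqref{lax}, $\la_i^-$ and $\la_i^--\s$ have the same sign. So, for a small fixed $\mu>0$ and large $T_0$,
\[
\operatorname{sgn}(\la_i-\s)\,\cL\Pi\ge c\,\Pi_x,\qquad e^{-c|x-Y|}\le\Pi_x\le2,\qquad|\Pi|\le C .
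\]
Define
\[
N=N_1-K'\int_{T_0}^t\big(\cD+\|Z_x\|_{L^\infty}^2\big)d\tau-\e\operatorname{sgn}(\la_i-\s)\,\Pi .
\]
Let $a_*=2a_1$ if $a_1>0$, and $a_*=a_1/2$ if $a_1<0$. By \eqref{N1b},
\[
a_1\bar w_i^2\le a_*N_x^2+C\big(\cD+\|Z_x\|_{L^\infty}^2+\e^2\Pi_x\big).
\]
For a large constant $K'$, \eqref{N1} therefore gives
\[
\cL N\le a_*N_x^2+(C\e^2+C\e_0-c\e)\,\Pi_x .
\]
Take $\e$ small, and then $T_0$ so large that $\e_0\le\e^2$. This proves the differential inequality and the bound on $N-\iota W_i$.

On the exit line, the outward direction is $\operatorname{sgn}(\la_i-\s)$, and $\Pi_x\ge1$. So the outward derivative of $N$ is at most $C\e_0-\e\le-\e/2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:max}}
Let $\mathcal B$ be a smooth function on $\Omega\cap\{T_0\le t\le T\}$ with the following properties:
\begin{itemize}
\item $\cL\mathcal B>a_*\mathcal B_x^2$;
\item its outward $x$-derivative on the exit line is at least $-\e/4$;
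\item it grows at least linearly as $x\to\infty$.
\end{itemize}
Since $\bw$ is bounded in $L^2$, $N$ grows at most like $\sqrt x$. So $N-\mathcal B$ attains its maximum. Suppose that a maximum point lies outside $\Sigma$. It cannot lie on the exit line, where the outward derivative of $N-\mathcal B$ is negative. At any other such point, $N_x=\mathcal B_x$ and $\cL(N-\mathcal B)\ge0$, which contradicts Lemma \ref{lem:sub}. Hence
\begin{equation}\label{cmp}
N-\mathcal B\le\max_\Sigma\,(N-\mathcal B).
\end{equation}

To prove \eqref{max}, take
\[
\mathcal B=\e T^\beta\Big(\sqrt{1+\xi^2/T^{1+\beta}}+(\nu+|a_*|+1)\frac tT\Big).
\]
Then $|\mathcal B_x|\le\e T^{(\beta-1)/2}\le\e/4$ and $\mathcal B_{xx}\le\e/T$, so
\[
\cL\mathcal B\ge(|a_*|+1)\,\e T^{\beta-1}>a_*\mathcal B_x^2 .
\]
Also $\mathcal B\ge\e T^{(\beta-1)/2}|\xi|$ and $\mathcal B(T,x_T)\le C\e T^\beta$. Thus \eqref{cmp} gives \eqref{max}.

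To prove \eqref{oneside}, consider $W_2^+$ with $\iota=1$, so that $a_*<0$. Fix $\e$ and $T_0$, and take
\[
\mathcal B=\frac{(x-\la_2^+t-z)^2}{4|a_*|t}+\frac\nu{|a_*|}\log t .
\]
Then $\cL\mathcal B-a_*\mathcal B_x^2=\nu/(2|a_*|t)>0$. The function $Y(t)-\la_2^+t$ is increasing for $t\ge T_0$, and $z\ge z_T$. Hence $\mathcal B_x\le0$ on the exit line, and \eqref{cmp} applies.

The function $W_2^+(T_0,\cdot)$ is Lipschitz. By \eqref{init}, it follows that $\max_\Sigma(N-\mathcal B)\le m_2(z)+C$. Evaluating \eqref{cmp} at $(T,Y(T))$ gives \eqref{oneside}. \qed

\appendix
\section{Proof of Corollary \ref{cor}}

\subsection{Proof of (a)}
Any two shifts satisfying \eqref{conv} differ by $o(1)$. By \eqref{beta} with $\beta=0$, a constant shift is therefore possible exactly when $\cX$ has a finite limit. If it does, then so does
\begin{equation}\label{fe}
\cS(t)=(\rho_--\rho_+)\big(\cX(t)+R\,\cX(\kappa t)\big).
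\end{equation}
The converse follows from \eqref{law} by dominated convergence. If $m_1$ and $m_2$ have finite limits, then (H$_0$) holds and $\cS$ converges.

\subsection{Proof of (b)}
Choose the data so that, for large $t$ and up to additive constants,
\[
m_1(\alpha_1t)=-\frac{\alpha_2(\rho_--\rho_+)}{\alpha_1-\alpha_2}X^\sharp(t),\qquad m_2(\alpha_2t)=\frac{\alpha_1(\rho_--\rho_+)}{\alpha_1-\alpha_2}X^\sharp(t).
\]
This prescribes $U_0-U_+$ only near infinity, as an $H^1$ function of size $o(x^{-1/2})$. We may therefore complete the data so that \eqref{IC} holds and they are as close in $H^1$ as we wish to a distant translate of the profile.

Condition (H$_0$) holds. For large $t$, the functions $k_1M_1+k_2M_2$ and $M_1+M_2-(\rho_--\rho_+)X^\sharp$ are constant. By the expression for $\cS$ at the end of Section \ref{sec:proof}, $\cX-X^\sharp$ converges. Hence so does $X-X^\sharp$.

\subsection{Proof of (c)}
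We may assume $0<\beta<\frac13$. Let $x_n=2^{n^2}$. Choose data satisfying \eqref{IC} such that, for large $x$ and up to additive constants,
\[
m_1(x)=0,\qquad m_2(x)=\sum_{n\ge1}x_n^\beta\,\zeta\Big(\frac{x-x_n}{n^2x_n^{2\beta}}\Big).
\]
This is possible because the supports are disjoint for large $n$, and the derivative of the $n$-th term has squared $H^1$ norm $O(n^{-2})$.

Here $m_1$ is bounded and $m_2$ is bounded below. So \eqref{init} and \eqref{max} give
\[
W_1^+(T,Y(T))=o(T^\beta),\qquad W_2^+(T,Y(T))\ge-o(T^\beta).
\]
There is a point $z\ge z_T$ outside the supports of the bumps with $z-z_T\le CT^{2\beta}\log T$. By \eqref{oneside} and $\beta<\frac13$,
\[
W_2^+(T,Y(T))\le CT^{4\beta-1}\log^2T+C\log T=o(T^\beta).
\]
Thus the first relation in \eqref{ahead} holds with $M_1=M_2=0$. Steps 3 and 4 of Section \ref{sec:proof} use only this relation and $M_i\in\mathcal O_\beta$. They give $X(t)=o(t^\beta)$.

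On the other hand,
\[
\cS\Big(\frac{x_n}{\alpha_2\kappa}\Big)=(R+\vartheta k_2)\,\zeta(0)\,x_n^\beta+O(1).
\]
By \eqref{fe}, $\cX$ is not $o(t^\beta)$. Hence neither is $X-\cX$. \qed

\end{document}
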